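\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\mR}{\underline{R}}
\newcommand{\mA}{\underline{A}}
\newcommand{\mK}{\underline{K}}
\newcommand{\mpi}{\underline{\pi}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ann}{ann}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Equivariant K\"unneth Theorems]
{Equivariant K\"unneth Theorems and Tame Ring Spectra}
\author{Claude}
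\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite groups $G$, we characterize the homotopy commutative ring
$G$-spectra that satisfy a K\"unneth isomorphism of Mackey functors and those
whose $RO(G)$-graded coefficients are regular. Each condition forces the theory
to split over the conjugacy classes of subgroups, with tamely ramified Weyl group
actions, apart from one exceptional family of K\"unneth theories at the prime $2$.
\end{abstract}

\maketitle

\section*{Introduction}

The most useful non-equivariant homology theories have short K\"unneth spectral
sequences. For $H\F_p$ and the Morava $K$-theories the spectral sequence is an
isomorphism, and for $H\Z$ and $KU$ it is a short exact sequence. For $MU$ it has
finitely many columns on finite complexes, because $MU_*$ is regular. For a finite
group $G$ and an $A_\infty$ ring $G$-spectrum $R$, Lewis and Mandell \cite{LM}
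construct a spectral sequence
\[
\underline{\mathrm{Tor}}^{\mR_\star}(\mR_\star X,\mR_\star Y)
\quad\Longrightarrow\quad \mR_\star(X\sma Y)
\]
of $\Z$-graded or $RO(G)$-graded Mackey functors, together with universal
coefficient spectral sequences. This paper asks for which $R$ these are short.

Earlier answers concern particular theories. Rationally, Greenlees and May
\cite[App.~A]{GM} split every theory over the conjugacy classes of subgroups, and
so reduce the question to the non-equivariant one; see \cite{BDM} for a general
form of this splitting. Integrally, Mackey functors have infinite global dimension
\cite{Gr}. The constant Mackey functor $\underline{\Z}$ has finite global dimension
exactly when the Sylow subgroups are cyclic or dihedral, by work of Arnold and of
Bouc, Stancu, and Webb \cite{BSW}. Ma, Shi, Xu, and Zhang \cite{MSXZ} show that the
coefficients of the equivariant sphere have infinite weak dimension in both
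gradings. The model for a general answer is the theorem of Hopkins and Smith
\cite[1.8]{HS} that a ring spectrum whose coefficients form a graded field is a
wedge of Morava $K$-theories (see also \cite{HL}). Equivariant fields have been
studied algebraically by Lewis \cite{Lewis} and, for $C_p$, by Van Niel \cite{VN}.

The general answer is governed by ramification. For $H\leq G$, let $WH=N_GH/H$,
and let $E(H)$ be the non-equivariant ring spectrum underlying the geometric fixed
point $WH$-spectrum $\Phi^HR$. We assume throughout that \emph{the rings $E(H)_*$
are graded commutative}. This holds when $R$ is homotopy commutative, and it also
allows the Morava $K$-theories at the prime $2$. A \emph{point} of $E(H)_*$ is a
homomorphism $\phi$ of ungraded rings from $E(H)_*$ to a field. Its \emph{inertia
group} is
\[
I(\phi)=\{g\in WH\mid \phi\circ g=\phi\}.
\]
The point is \emph{wild} if the characteristic of the field divides $|I(\phi)|$.
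We call $R$ \emph{tame} if no $E(H)_*$ has a wild point.

We say that $R$ \emph{decomposes} if the Tate spectrum of the $WH$-spectrum
$\Phi^HR$ is trivial for every $H$. In this case $R$ splits as in the theorem of
Greenlees and May, as a product of ring spectra each concentrated at one conjugacy
class. Tame ring spectra decompose, and for them
\[
R^G_*(X)\iso\bigoplus_{(H)}\bigl(E(H)_*(\Phi^HX)\bigr)^{WH}.
\]

We say that $R$ \emph{satisfies the K\"unneth isomorphism} if the edge homomorphism
$\mR_\star X\mathbin{\square}_{\mR_\star}\mR_\star Y\to\mR_\star(X\sma Y)$ is an
isomorphism for all $G$-spectra $X$ and $Y$. A module is \emph{perfect} if it has a
finite resolution by finitely generated projectives. A graded ring or graded Mackey
functor ring is \emph{regular} if its finitely presented modules are perfect. For
instance, coherent rings of finite global dimension are regular. The two main
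theorems follow.

\begin{theorem}[K\"unneth Isomorphism Theorem]
Let $R$ be a ring $G$-spectrum, and use either grading.
\begin{enumerate}
\item[(a)] If $R$ satisfies the K\"unneth isomorphism, then $R$ decomposes and every
$E(H)$ satisfies the non-equivariant K\"unneth isomorphism. Moreover, a wild point
of $E(H)_*$ has characteristic $2$, has an inertia group of order $2$ modulo $4$,
and can exist only if $E(H)_{-1}\neq0$.
\item[(b)] Conversely, if $R$ is tame and every $E(H)$ satisfies the K\"unneth
isomorphism, then so does $R$.
\item[(c)] If $E(H)_*$ is Noetherian, then $E(H)$ satisfies the K\"unneth
isomorphism if and only if it is a finite product of ring spectra, each a wedge of
suspensions of one Morava $K$-theory.
\end{enumerate}
\end{theorem}

The exception in (a) does occur, at every positive height. For $G=C_2$, an example
is the theory that takes an involution to the $2$-primary Morava $K$-theory of its
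mapping torus. Theorem~\ref{criterion} gives a necessary and sufficient condition
that covers the wild case as well.

A point $\phi$ of characteristic $p$ has \emph{infinite height} if either $2=0$ in
the localization of $E(H)_*$ at $\phi$, or that localization is evenly graded and
$\phi$ kills the $p$-series of its formal group law. The first alternative is
included because homotopy commutative ring spectra with $2=0$ are wedges of
Eilenberg--Mac Lane spectra \cite{Wu}.

\begin{theorem}[Regularity Theorem]
Let $R$ be a homotopy commutative ring $G$-spectrum.
\begin{enumerate}
\item[(a)] The $RO(G)$-graded Mackey functor ring $\mR_\star$ is regular if and only
if $R$ is tame and every $E(H)_*$ is regular.
\item[(b)] The same equivalence holds for the $\Z$-graded Mackey functor ring
$\mR_*$, provided that no $E(H)_*$ has a wild point of infinite height.
\end{enumerate}
\end{theorem}

The proviso in (b) is needed, as $H\underline{\Z}$ for a cyclic group shows. The
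theorem says that examples of that kind exist neither at finite height nor in the
$RO(G)$-grading.

Our last result concerns K\"unneth short exact sequences and finite resolutions
when only the homology of finite spectra is assumed to be well behaved.

\begin{theorem}[Resolution Theorem]
Let $R$ be homotopy commutative, and assume that $|G|$ is odd or that $2$ is
invertible in $\pi_0^GR$.
\begin{enumerate}
\item[(a)] If, in either grading, $\mR_\star X$ has flat dimension at most one for
all finite $X$, then $R$ decomposes, and the inertia group of each point of
characteristic $p$ has cyclic Sylow $p$-subgroups.
\item[(b)] If the $RO(G)$-graded module $\mR_\star X$ is perfect for all finite $X$,
then $R$ decomposes.
\end{enumerate}
\end{theorem}

\begin{remark}
Both parts of the Resolution Theorem fail at the prime $2$ (Example~\ref{borel}),
and we do not classify the exceptions. We also do not list the wild $\Z$-graded
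regular rings, and we do not treat incoherent rings of finite global dimension.
\end{remark}

\subsection*{Organization}
Section~\ref{seccons} records some consequences of the theorems.
Section~\ref{secalg} is algebraic and shows that regularity forces restriction maps
to be injective. Section~\ref{sectate} gives a criterion for the vanishing of a Tate
spectrum and treats tame ring spectra. The K\"unneth Isomorphism, Resolution, and
Regularity Theorems are proved in Sections~\ref{seckun}, \ref{secres},
and~\ref{secreg}. The non-equivariant part (c) of the first is proved in the
appendix.

\subsection*{Notation and conventions}
We work in the equivariant stable category on a complete universe \cite{LMS}. A ring
spectrum is a monoid in that category; no $A_\infty$ structure is used. Finite
spectra are the compact objects, and $D$ denotes duality. We write
$\mR_\star X=\mpi_\star(R\sma X)$ and follow \cite[\S\S2--4]{LM} for graded Mackey
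functor rings and their modules. The Morava $K$-theories include $H\mathbb{Q}$ and
the $H\F_p$. The Euler class $S^0\to S^V$ is written $a_V$. The quotient of a graded
commutative ring $E_*$ by its homogeneous nilpotent elements is written $\bar E$. It
is commutative and has the same points as $E_*$.

\subsection*{Grading conventions}
The symbol $*$ indicates the $\Z$-grading, and $\star$ indicates the chosen grading
group $\Gamma$, which is $\Z$ or $RO(G)$. Restrictions to subgroups remain graded on
$\Gamma$. Modules and ideals are graded, except that we also use the kernels of
points.

\section{Equivariant fields and standard theories}\label{seccons}

For tame $R$, Proposition~\ref{tame} shows that the global dimension of $\mR_\star$
is the largest of the global dimensions of the $E(H)_*$. The Regularity Theorem
therefore determines the width of the $RO(G)$-graded spectral sequences.

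\begin{thm}
Let $R$ be homotopy commutative, with coherent $RO(G)$-graded coefficients. Then
$\mR_\star$ has global dimension at most $d$ if and only if $R$ is tame and every
$E(H)_*$ has global dimension at most $d$.
\end{thm}

When $d=0$, coherence is automatic, and we obtain an equivariant form of the theorem
of Hopkins and Smith.

\begin{thm}
Let $R$ be homotopy commutative. Every $RO(G)$-graded $\mR_\star$-module is
projective if and only if $R$ is tame and every $E(H)_*$ is a finite product of
graded fields.
\end{thm}

Most familiar theories are wild. If $G$ acts trivially on $E(e)_*$ and $p$ is not
invertible there, then some point of characteristic $p$ has inertia group $G$. This
gives the following result, which applies to the sphere, $H\underline{\Z}$,
$H\underline{\F}_p$, $KU_G$, $MU_G$, and their Borel versions.

\begin{thm}
Let $R$ be homotopy commutative. Assume that $G$ acts trivially on $E(e)_*$ and that
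a prime $p$ dividing $|G|$ is not invertible there. Then the $RO(G)$-graded
coefficients of $R$ are not regular. The K\"unneth isomorphism fails in both gradings
unless $p=2$, $|G|\equiv2\pmod 4$, and $E(e)_{-1}\neq0$.
\end{thm}

\section{Regular graded Mackey functor rings}\label{secalg}

In this section $\mA$ is a commutative graded Mackey functor ring and $A=\mA(G/G)$.
We adapt the Euler characteristic argument of Auslander and Buchsbaum \cite{AB},
which shows that regular local rings are domains.

The finitely generated projective modules are the summands of finite sums of shifts
of the modules $\mA_U=\mA(-\times U)$ for finite $G$-sets $U$ \cite[\S4]{LM}. They
are dualizable for the box product, and their duals are again of this form.
Restriction to a subgroup $L$ and induction from $L$ are exact and preserve
projectives and finite generation. Every $\mA|_L$-module is a summand of the
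restriction of its induction. Hence $\mA|_L$ is regular if $\mA$ is. Homogeneous
elements of $A$ commute up to units of degree zero, so we can localize at them in the
usual way, and this too preserves regularity. If $\mA$ is regular, Schanuel's lemma
shows that finitely generated ideals, and kernels of maps between finitely generated
projectives, are perfect.

\begin{lem}\label{nonnil}
Let $\mA$ be regular, and let $x\in A$ be a non-zero homogeneous element that
restricts to zero on all proper subgroups. Then $x$ is not nilpotent.
\end{lem}

\begin{proof}
Localize at a prime minimal over $\ann(x)$. The ideal $\mA x$ vanishes on proper
subgroups, and its value at $G/G$ is a shift of $N=A/\ann(x)$. This is a graded local
ring whose homogeneous non-units are nilpotent. Choose a resolution
$0\to F_n\to\cdots\to F_0$ of $\mA x$ by finitely generated projectives, with $n$
minimal.

Suppose that $n>0$, and let $M$ be the cokernel of $DF_{n-1}\to DF_n$. Minimality
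gives $M\neq0$. The resolution is contractible on proper subgroups, and the elements
of $\ann(x)$ act on it by null homotopic maps. Thus $M$ vanishes on proper subgroups
and is a finitely presented $N$-module. The entries of a minimal presentation
generate a nilpotent ideal $J\subset N$, and $M$ maps onto a shift of $N/J$. Since
$J$ has a non-zero annihilator, we get a non-zero map $M\to\mA x\subset\mA$ of some
degree. Such a map is a non-zero element of the kernel of
$F_n(G/G)\to F_{n-1}(G/G)$, which is impossible.

So $\mA x$ is projective, and $\ann(x)$ is generated by an idempotent. As $A$ is
local, $\ann(x)=0$.
\end{proof}

\begin{thm}\label{faithful}
Let $\mA$ be regular, with $A_0$ local, and let $\mK$ be a non-zero finitely
generated ideal. Then $(\mK|_H)[1/y]\neq0$ for every subgroup $H$ and every
non-nilpotent homogeneous $y\in\mA(G/H)$.
\end{thm}

\begin{proof}
Choose a finite resolution $F_\bullet$ of $\mK$ by finitely generated projectives.
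Let $\chi\in A_0$ be the alternating sum of the categorical traces of the identity
maps of the $F_i$. It is independent of the resolution by Schanuel's lemma, and its
formation commutes with restriction and localization.

Choose $L$ minimal with $\mK(G/L)\neq0$, and a non-zero homogeneous
$x\in\mK(G/L)$. By Lemma~\ref{nonnil} the ring $(\mA|_L)[1/x]$ is non-zero. There
$\mK$ becomes the unit ideal, so $\chi$ becomes $1$. Hence $1-\chi$ is not a unit of
$A_0$, and so $\chi$ is a unit. If $(\mK|_H)[1/y]$ were zero, $\chi$ would map to
zero in the non-zero ring $\mA(G/H)[1/y]$.
\end{proof}

\begin{cor}\label{inj}
Let $\mA$ be regular, with $A_0$ local, and let $H$ be minimal with
$\mA(G/H)\neq0$.
\begin{enumerate}
\item[(a)] The restriction $\mA(U)\to\mA(U\times G/H)$ is injective for all $U$.
\item[(b)] Either $2=0$ in $\mA(G/H)$, or $\mA(G/H)$ is zero in odd integer degrees.
\end{enumerate}
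\end{cor}

\begin{proof}
The kernel of $\mA\to\mA_{G/H}$ is finitely generated and has zero restriction to
$H$. It is therefore zero, by the theorem with $y=1$. For (b), Lemma~\ref{nonnil}
shows that $\mA(G/H)$ has no non-zero homogeneous nilpotents. If $2\neq0$ there, the
theorem with $y=2$ shows that multiplication by $2$ is injective on $\mA$. An element
$x\in\mA(G/H)$ of odd degree satisfies $2x^2=0$, and so is zero.
\end{proof}

\section{Tate spectra and tame ring spectra}\label{sectate}

We first describe the splitting that results from the vanishing of Tate spectra, and
then give the vanishing criterion used in the rest of the paper.

An \emph{$R$-map} $X\kto X'$ of finite $G$-spectra is a map $X\to R\sma X'$, or
equivalently a map of left $R$-modules $R\sma X\to R\sma X'$ in the stable category.
These form an additive category.

Fix $H$, and write $N=N_GH$, $W=WH$, and $T(H)=F(EW_+,\Phi^HR)$. The Tate spectrum of
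$\Phi^HR$ is $\tE W\sma T(H)$. The strong monoidal functor $\Phi^H$ from $G$-spectra
to $W$-spectra has a right adjoint \cite[II.9]{LMS}. It inflates a $W$-spectrum to
$N$, smashes with $\tE\mathcal{F}[H]$, where $\mathcal{F}[H]$ is the family of
subgroups of $N$ not containing $H$, and coinduces to $G$. Let $R\langle H\rangle$
be its value on $T(H)$. There is a ring map $R\to R\langle H\rangle$. By adjunction
and duality, $R\langle H\rangle$-maps $X\kto X'$ are the same as $T(H)$-maps
$\Phi^HX\kto\Phi^HX'$.

Suppose that $\tE W\sma T(H)$ is trivial. Then $T(H)$ has trivial geometric fixed
points at all non-trivial subgroups. By the double coset formula, $R\langle H\rangle$
has trivial geometric fixed points away from the conjugates of $H$, and
$R\to R\langle H\rangle$ induces an equivalence on $E(H)$. Since geometric fixed
points detect equivalences, we have the following result.

\begin{prop}\label{split}
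If $R$ decomposes, then $R\simeq\prod_{(H)}R\langle H\rangle$ as ring spectra. If $H$
is minimal with $E(H)$ non-trivial and $\tE W\sma T(H)$ is trivial, then
\[
R\simeq R\langle H\rangle\times(\tE\mathcal{F}\sma R),
\]
where $\mathcal{F}$ is the family of subconjugates of $H$.
\end{prop}

The second factor has the same $T(K)$ as $R$ for $K\notin\mathcal F$, and has trivial
$T(K)$ for $K\in\mathcal F$. This lets us argue by induction on the number of $H$
with $E(H)$ non-trivial.

The next proof lifts powers of invariants, an idea that goes back to Quillen
\cite{Qu} and is developed for ring spectra in \cite{MNN}.

\begin{thm}\label{lift}
Let $W$ be a finite group and $T\simeq F(EW_+,T)$ a ring $W$-spectrum whose
underlying homotopy ring $E_*$ is graded commutative. Let $Z$ be a non-empty free
$W$-CW complex. Assume that for every point $\phi$ of characteristic $p>0$ and every
$p$-subgroup $P\leq I(\phi)$, there are $\tau\in RO(P)$ and
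$y\in\pi^P_\tau(T\sma Z_+)$ whose image $\bar y\in E_*$ has $\phi(\bar y)\neq0$.
Then $1$ lifts to $\pi_0^W(T\sma Z_+)$. In particular, $\tE W\sma T$ is trivial.
\end{thm}

Here $\bar y$ is defined up to sign. The hypothesis always holds for $P=e$.

\begin{proof}
An element of $\pi_0^WT$ that restricts to a unit of $E_*$ is a unit. Some integral
combination of the transfers of $1$ from the Sylow subgroups restricts to $1$. The
image of $\pi_0^W(T\sma Z_+)$ is an ideal, so we may assume that $W$ is a $p$-group.
For each $P$, the classes $\bar y$, the prime $p$, and the differences $gz-z$ for
$g\in P$ and $z\in E_*$ generate the unit ideal of $\bar E$. So finitely many $y$
suffice, and we may assume that $Z$ is finite.

Let $Y$ be a finite connected skeleton of $EW$. For $L\leq W$, write $x\mapsto\bar x$
for the map $T_L^*(Y)\to E_*^L$ given by restriction to a point. Its kernel is
nilpotent. The skeletal spectral sequence of $T_L^*(EW)$ is multiplicative, with
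$E_2=H^*(L;E_*)$, and $|L|$ kills everything in positive filtration. By the Leibniz
rule,
\begin{equation}\tag{$\dagger$}
\text{each $c\in E_*^L$ of even degree has a power $c^{p^j}$ of the form $\bar x$.}
\end{equation}
Let $J(L)\subset T_L^*(Y)$ be the image of $(T\sma Z_+)_L^*(Y)$. These ideals are
closed under transfer, and $1\in J(e)$. We claim that $1\in J(W)$.

We first show that no point $\phi$ vanishes on $J(W)$. If its characteristic is not
$p$, then $\phi$ is non-zero on $\tr_e^W1$. Otherwise, put $P=I(\phi)$ and take $y$ as
in the hypothesis. The spherical fibration over $Y/P$ defined by $\tau$ has finite
order \cite{At}, so some multiple $m\tau$ has a stable Thom class. Multiplying the
$m$-th power of the image of $y$ by that class gives $v\in J(P)$, of integer degree,
with $\phi(\bar v)\neq0$. For homogeneous $x\in T_P^*(Y)$,
\[
\phi\bigl(\overline{\tr_P^W(xv)}\bigr)=\sum_{gP\in W/P}\phi(g\bar x)\,\phi(g\bar v).
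\]
By Dedekind's independence of characters, this is non-zero for some $x$, provided
that the multiplicative function $x\mapsto\phi(g\bar x)$ differs from
$x\mapsto\phi(\bar x)$ for each $g\notin P$. To check that, choose a homogeneous $z$
with $\phi(gz)\neq\phi(z)$. Its degree is even if $p$ is odd, and we replace it by
its square if $p=2$. The polynomial $\prod_{h\in P}(t-hz)$ becomes
$(t-\phi(z))^{|P|}$ under $\phi$, and acquires the root $\phi(gz)$ under
$\phi\circ g$. So one of its coefficients $c\in E_*^P$ separates $\phi$ from
$\phi\circ g$. So does every $c^{p^j}$, and $(\dagger)$ applies.

By $(\dagger)$ again, $\bar E$ is integral over the image of $T_W^*(Y)$. The lying
over theorem now gives an element of $J(W)$ of degree zero that maps to $1\in\bar E$.
It differs from $1$ by a nilpotent element, and the claim follows.

Let $\widetilde Z$ be the cofiber of $Z_+\to S^0$, and let
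$a\in\pi_0^W(T\sma\widetilde Z)=(T\sma\widetilde Z)_W^0(EW)$ be the image of $1$. By
the claim, $a$ vanishes on every skeleton. The telescope of the skeleta is a union of
two subcomplexes, each equivalent to a disjoint union of skeleta, so $a\sma a=0$ in
$\pi_0^W(T\sma\widetilde Z\sma\widetilde Z)$. Since $\widetilde Z\sma\widetilde Z$
maps to $\tE W$ under $S^0$, the unit of $T\sma\tE W$ is zero. Thus for some skeleton
$Y$, the map $Y_+\to S^0$ has a section in the category of $T$-maps. As $a$ vanishes
on $Y$, we conclude that $a=0$.
\end{proof}

\begin{prop}\label{tame}
If $E(H)_*$ has no wild point, then $1\in\pi_0^WT(H)$ is a transfer from the trivial
subgroup. If $R$ is tame, then:
\begin{enumerate}
\item[(a)] $R$ decomposes, and $R^G_*(X)\iso\bigoplus_{(H)}(E(H)_*(\Phi^HX))^{WH}$.
\item[(b)] In either grading, $\mR_\star$ is regular if and only if all the $E(H)_*$
are, and its global dimension is the maximum of theirs.
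\end{enumerate}
\end{prop}

\begin{proof}
The first statement is Theorem~\ref{lift} with $Z=W$. If $1=\tr x$, then
$m\mapsto\tr(xm)$ inverts the restriction $\pi^W_*(T(H)\sma M)\to(E(H)_*M)^W$ for
every $W$-spectrum $M$. This proves (a).

For (b) we may take $R=R\langle H\rangle$. Then $1\in\pi_0^GR$ is a transfer from
$H$, so every module is a summand of the induction of its restriction to $H$. Hence
$\mR_\star$ and $\mR_\star|_H$ have the same global dimension, and one is regular if
the other is. The second vanishes on proper subgroups of $H$, and its value at $H/H$
has a unit in each degree $\tau-\dim\tau^H$. Its modules are therefore equivalent to
graded $E(H)_*$-modules.
\end{proof}

\section{The K\"unneth isomorphism}\label{seckun}

This section proves parts (a) and (b) of the K\"unneth Isomorphism Theorem. We begin
by restating the K\"unneth isomorphism in a form that passes to geometric fixed
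points.

\begin{defn}
A \emph{$G$-cell} is a spectrum $S^\tau\sma U_+$, with $\tau\in\Gamma$ and $U$ a
finite $G$-set. For $W=WH$, a \emph{$W$-cell} is a spectrum $S^{\tau^H}\sma U_+$,
with $\tau\in\Gamma$ and $U$ a finite $W$-set. A finite spectrum is
\emph{$R$-projective} if it is a retract of a finite wedge of cells in the category
of $R$-maps.
\end{defn}

\begin{prop}\label{proj}
$R$ satisfies the K\"unneth isomorphism if and only if every finite $G$-spectrum is
$R$-projective.
\end{prop}

\begin{proof}
Let $X$ be finite. The degree zero part of
$\mpi_\star(DX\sma R)\mathbin{\square}\mpi_\star(R\sma X)$ at $G/G$ is generated by
pairs of $R$-maps $X\kto C\kto X$ with $C$ a cell. Up to a unit of the Burnside ring,
the K\"unneth map sends a pair to its composite. If the identity is in the image,
then $X$ is $R$-projective.

Conversely, the K\"unneth map for $X$ and $Y$ is an isomorphism when $Y$ is a cell
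\cite[\S\S4--5]{LM}. It is natural for $R$-maps in $Y$, and each side is the filtered
colimit of its values on the finite spectra over $Y$.
\end{proof}

We also use a standard non-equivariant fact. If $E_*X$ is finitely generated and
projective, then $E\sma X$ is a retract of a finite free $E$-module, as one sees by
splitting an idempotent. So $X$ is $E$-projective, and $E$-maps $X\kto X'$ correspond
bijectively to module maps $E_*X\to E_*X'$.

For each $H$, choose a finite connected graph $Y$ with a free action of $WH$, such
as a Cayley graph.

\begin{thm}\label{criterion}
$R$ satisfies the K\"unneth isomorphism if and only if the following hold for every
$H$, where $W=WH$, $E=E(H)$, and $T=T(H)$.
\begin{enumerate}
\item[(i)] For every finite $W$-spectrum $X$ there is a finite wedge $C$ of $W$-cells
such that $E_*X$ is a $W$-equivariant $E_*$-module summand of $E_*C$.
\item[(ii)] $Y_+$ is $T$-projective.
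\end{enumerate}
Moreover, \textup{(ii)} implies that $1$ lifts to $\pi_0^W(T\sma Y_+)$.
\end{thm}

For a point $\phi\colon E_*\to k$ of characteristic $p$ and a $p$-subgroup
$P\leq I(\phi)$, put
\[
V(X)=k\otimes_{E_*}E_*X.
\]
This is an additive functor from $T$-maps to $kP$-modules. It takes a cell
$S^{\tau^H}\sma U_+$ to the permutation module $k[U]$, because $P$ has no non-trivial
characters over $k$. Recall that $k[P/L]$ has simple socle, so that its non-zero
submodules are indecomposable. Summands of finite dimensional permutation modules are
therefore permutation modules, and the indecomposable ones have $p$-power dimension.

\begin{lem}\label{graph}
If a ring $W$-spectrum $T$ with underlying spectrum $E$ satisfies \textup{(i)}, then
every finite $W$-spectrum is $F(Y_+,T)$-projective.
\end{lem}

\begin{proof}
An $F(Y_+,T)$-map $X\kto X'$ is a $W$-map $Y_+\sma X\to T\sma X'$. Restriction to a
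vertex gives a non-equivariant $E$-map that is invariant under conjugation by $W$.
Every invariant $E$-map arises in this way: place it at every vertex, and extend over
the free orbits of edges. A map that restricts to zero at one vertex is zero on the
whole vertex set $Y^0$. The composite of two such maps is zero, since the diagonal
$Y_+\to Y/Y^0\sma Y/Y^0$ is null. By (i), $X$ is a retract of $C$ through invariant
$E$-maps. Lifting these gives $X\kto C\kto X$ with unipotent, hence invertible,
composite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Assume (ii), and let $C\kto Y_+$ be a retraction from a wedge of cells. The class of
a vertex is invariant in $V(Y_+)$ and maps to $1\in V(S^0)=k$. So the composite
$V(C)\to k$ is non-zero on $V(C)^P$. It kills the sum of any non-trivial $P$-orbit of
basis vectors, so it is non-zero on a fixed basis vector. The corresponding sphere in
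$C$ gives a class $y$ as in Theorem~\ref{lift}, and that theorem gives the last
statement.

Suppose that $R$ satisfies the K\"unneth isomorphism. Every finite $W$-spectrum is a
retract of $\Phi^H$ of a finite $G$-spectrum, obtained by inflating to $N_GH$ and
inducing. Applying $\Phi^H$ in Proposition~\ref{proj} shows that every finite
$W$-spectrum is $T$-projective. This gives (i) and (ii).

Conversely, assume (i) and (ii), and let $X$ be a finite $W$-spectrum. The diagonal
of $Y$ turns $F(Y_+,T)$-maps $X\kto X'$ functorially into $T$-maps
$Y_+\sma X\kto Y_+\sma X'$. By Lemma~\ref{graph}, $Y_+\sma X$ is a retract of
$Y_+\sma C$ through $T$-maps, and $Y_+\sma C$ is $T$-projective by (ii). Since $1$
lifts to $\pi_0^W(T\sma Y_+)$, $X$ is a retract of $Y_+\sma X$. So $X$ is
$T$-projective. Each $W$-cell is a retract of $\Phi^H$ of a $G$-cell, so every finite
$G$-spectrum is $R\langle H\rangle$-projective. The lifts of $1$ also show that $R$
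decomposes. Thus $R\simeq\prod R\langle H\rangle$, and every finite $G$-spectrum is
$R$-projective.
\end{proof}

\begin{proof}[Proof of parts (a) and (b) of the K\"unneth Isomorphism Theorem]
In (a), we have just seen that $R$ decomposes. Condition (i), for $X$ with trivial
action, gives the K\"unneth isomorphism for $E$. Let $P$ be a non-trivial
$p$-subgroup of the inertia group of a point of characteristic $p$, and let $X$ be
the fiber of $W_+\to S^0$. Then $V(X)$ is the augmentation ideal of $kW$, which has
the augmentation ideal of $kP$ as a $kP$-summand. This summand is indecomposable of
dimension $|P|-1$. By (i), $|P|-1$ is a power of $p$, so $|P|=2$.

If $E_{-1}=0$, then $\pi_0^W(T\sma Y/Y^0)=0$, so $1$ lifts to
$\pi_0^W(T\sma Y^0_+)$. Then $1=\sum_{g\in W}gx$ for some $x\in E_0$. Applying a
point $\phi$ shows that $|I(\phi)|$ is invertible in its field.

In (b), let $X$ be a finite $W$-spectrum. It is $E$-projective non-equivariantly, so
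$W_+\sma X$ is $T$-projective. By Proposition~\ref{tame}, $X$ is a retract of
$W_+\sma X$ through $T$-maps. So (i) and (ii) hold.
\end{proof}

\begin{exmp}
Let $|G|\equiv2\pmod4$, and let $K=K(n)$ be a Morava $K$-theory at the prime $2$,
$1\leq n\leq\infty$, with trivial action. A finitely generated $K_*[G]$-module is a
summand of a module induced from $C_2$, and a $K_*[C_2]$-module is a sum of shifts of
$K_*$ and $K_*[C_2]$. By Lemma~\ref{graph}, $R=F(Y_+,K)$ satisfies the K\"unneth
isomorphism in both gradings. Its underlying homotopy ring is a square-zero extension
of $K_*$, so every point has inertia group $G$. When $G=C_2$ and $Y$ is a circle,
$R_G^*(X)$ is the $K$-cohomology of the mapping torus of the involution on $X$.
\end{exmp}

\section{Short resolutions and finite resolutions}\label{secres}

We prove the Resolution Theorem by applying the functor $V$ to resolutions. Part (a)
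depends on the following lemma.

\begin{lem}\label{modular}
Let $p$ be odd, $k\neq\F_p$ a field of characteristic $p$, and $P$ a finite
$p$-group. Let $0\to M_1\to M_0\to M\to0$ be an exact sequence of $kP$-modules, where
$M_0$ has a permutation basis and $M_1$ is a filtered colimit of finite dimensional
permutation modules.
\begin{enumerate}
\item[(a)] If $P=C_p\times C_p$ and $Y$ is a finite connected free $P$-graph, then
$H_1(Y;k)$ is not a summand of $M$.
\item[(b)] If $P$ is cyclic and $M=k$, then some fixed basis vector of $M_0$ has
non-zero image.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), suppose that $M'=H_1(Y;k)$ is a summand. Let $g$ and $h$ generate $P$, choose
$c\in k\setminus\F_p$, and put $u=g+c(h-1)$. This unit of $kP$ has order $p$, and
$k[P/L]$ is free over $k\langle u\rangle$ for every proper subgroup $L$. Write
$\hat H^*$ for Tate cohomology of $\langle u\rangle$. Let $\xi$ generate
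$\hat H^1(k)$, so that $\xi^2=0$. For a permutation module, $\hat H^0$ is spanned by
the fixed basis vectors and $\hat H^1=\xi\hat H^0$. It follows that
$\xi\hat H^1(M_1)=0$.

The chain complex of $Y$ identifies the zeroth Tate cohomology of $P$ with
coefficients in $M'$ with $H_1(P;k)$. This is spanned by corestrictions from proper
subgroups. So every $P$-fixed vector of $M'$ is a sum of transfers from proper
subgroups $L$. Such a transfer factors through $k[P/L]$, and so is zero in
$\hat H^0(M')$. Hence $M_0\to M'$ is zero on $\hat H^0$, and therefore on $\hat H^1$.

The same chain complex shows that $\hat H^*(M')$ is free of rank one over
$\hat H^*(k)$ on a class of even degree. So there is $m\in\hat H^0(M')$ with
$\xi m\neq0$. The connecting map sends $\xi m$ into $\xi\hat H^1(M_1)=0$, so $\xi m$
comes from $\hat H^1(M_0)$. This is a contradiction.

For (b), among the basis vectors with non-zero image choose $v$ with the largest
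stabilizer $L$. The stabilizer of any other such vector is contained in $L$. After
subtracting multiples of $v$ from representatives of the other orbits, we may assume
that those orbits map to zero. The kernel of $k[P/L]\to k$ is then a summand of
$M_1$, and hence of a finite dimensional permutation module. Unless $L=P$, it is
indecomposable of dimension $|P/L|-1$, which is not a power of $p$.
\end{proof}

The hypotheses of the Resolution Theorem pass to factors of $R$. By
Proposition~\ref{split} and induction, it suffices to treat a subgroup $H$ that is
minimal with $E=E(H)$ non-trivial. Write $W=WH$ and $T=T(H)$. The assumption on the
prime $2$ means that only odd $p$ need be considered.

Minimality gives $(\mR_*X)(G/H)=E_*(\Phi^HX)$. So $V$ extends to $\mR_\star$-modules
by $V(F)=k\otimes_{E_*}F_*(G/H)$. For a free $W$-complex $Z$, put
$X_Z=(G\times_{N_GH}Z)_+$, so that $\Phi^HX_Z=Z_+$. When $Z$ is $Y$ or $EW$, the
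module $E_*(Z_+)$ is free. Hence $V$ takes flat resolutions of $\mR_\star X_Z$ to
resolutions of
\[
V(Y_+)=k\oplus H_1(Y;k)\qquad\text{and}\qquad V(EW_+)=k.
\]

\begin{proof}[Proof of part (a) of the Resolution Theorem]
The bound on flat dimension passes to filtered colimits. So $\mR_\star X_Z$ has a
resolution $0\to F_1\to F_0$, where $F_0$ is the homology of a wedge of cells and
$F_1$ is flat. By Lazard's theorem for functor categories \cite{OR}, $F_1$ is a
filtered colimit of finitely generated projectives. Applying $V$, with $k$ enlarged
if necessary, gives a sequence as in Lemma~\ref{modular}.

Taking $Z=Y$ shows that $I(\phi)$ contains no $C_p\times C_p$. As $p$ is odd, its
$p$-subgroups $P$ are cyclic. Taking $Z=EW$ then gives a $P$-fixed basis vector of
$V(F_0)$ with non-zero image in $k$. This is a class $y$ as in Theorem~\ref{lift}, so
$\tE W\sma T$ is trivial.
\end{proof}

\begin{proof}[Proof of part (b) of the Resolution Theorem]
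By Theorem~\ref{lift}, it suffices to show that $1$ lifts to $\pi_0^P(T\sma EW_+)$ for
every $p$-subgroup $P=Q/H$ of $W$, with $p$ odd. We use induction on $P$, starting
from the trivial case $P=e$. Applying Theorem~\ref{lift} to $P$, we need only find a
class $y$ for $P$ itself, at each point $\phi$ of characteristic $p$ with
$P\leq I(\phi)$.

For a module $F$, let $F^\flat$ be the quotient of $F(G/Q)$ by the transfers from
proper subgroups of $Q$, and let $\Lambda=(\mR_\star)^\flat$. Choose a finite
resolution $F_\bullet$ of $\mR_\star X_Y$ by finitely generated projectives. Each
$F_i^\flat$ is a finitely generated projective $\Lambda$-module, so
\[
r=\sum(-1)^i\operatorname{rank}F_i^\flat
\]
is a locally constant function on the homogeneous spectrum of $\Lambda$.

Let $\rho$ be the regular representation of $G$, and let $a$ be the Euler class of
the $Q$-representation $\rho-\rho^Q$. Its degree $|G/Q|-\rho$ lies in $RO(G)$. It
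annihilates the transfers from proper subgroups, and inverting it gives the geometric
$Q$-fixed points. Since $\Phi^QX_Y$ is trivial, the complex
$F_\bullet^\flat[1/a]=F_\bullet(G/Q)[1/a]$ is exact. So $r=0$ at primes not containing
$a$.

The point $\phi$ kills the proper transfers, and so defines a prime of $\Lambda$. If
$F$ is the homology of a cell $S^\tau\sma U_+$, then $U^Q$ is a basis both of
$F^\flat$ and of $V(F)^P$ modulo proper transfers. The matrices of a map of cells on
these bases correspond under $\phi$. Passing to summands, the rank of $F_i^\flat$ at
$\phi$ is the number of fixed basis vectors of the permutation module $V(F_i)$. This
is congruent to $\dim V(F_i)$ modulo $p$. The Euler characteristic of $Y$ is
divisible by $p$, so
\[
r(\phi)\equiv\dim V(Y_+)=2-\chi(Y)\equiv2\not\equiv0\pmod p.
\]

Let $\epsilon\in\pi_0^QR$ lift the idempotent of $\Lambda$ that is $1$ exactly where
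$r\neq0$. Then $\phi(\epsilon)=1$. Also $\epsilon a$ is nilpotent in $\Lambda$, so
$\epsilon$ is zero in $\pi_0\Phi^QR$, and hence in $\pi_0\Phi^PT$. By induction
$\tE W\sma T$ is trivial on proper subgroups of $P$, so
$\pi_0\Phi^PT=\pi_0^P(\tE W\sma T)$. Therefore $\epsilon$ lifts to the required class
$y\in\pi_0^P(T\sma EW_+)$.
\end{proof}

\begin{exmp}\label{borel}
Let $G=C_2$ and $R=F(EG_+,H\F_2)$, which does not decompose. Representation spheres
are $R$-orientable, so the two gradings give equivalent module categories. For finite
$X$, $\mR_*X$ is the hypercohomology Mackey functor of the chain complex of $X$.
Replace that complex by an injective resolution. Every hypercohomology class is then
represented by an invariant cycle, so the subcomplex of cycles maps onto $\mR_*X$ in
hypercohomology. The kernel is the hypercohomology of the complex of boundaries. These
two complexes have zero differential, and all $\F_2[C_2]$-modules are permutation
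modules. So $\mR_*X$ has projective dimension at most one. As $\mR_*$ is Noetherian,
$\mR_*X$ is also perfect.
\end{exmp}

\section{Regular coefficients}\label{secreg}

We combine Corollary~\ref{inj} with two facts about a cyclic group $C$ of prime order
$p$. Let $h$ be a commutative multiplicative homology theory on finite $C$-spectra,
with $A=h_*(S^0)$ and underlying coefficient ring $B=h_*(C_+)$. We assume that
\emph{$\res\colon A\to B$ is injective}, and that one of the following holds.
\begin{enumerate}
\item[(1)] $B$ is evenly graded. Then $\lambda$ denotes a faithful complex character,
and $d=2$.
\item[(2)] $p=2$, and $2=0$ in $B$. Then $\lambda$ denotes the real sign
representation, and $d=1$.
\end{enumerate}

\begin{lem}\label{euler}
If $a_\lambda$ is nilpotent in $h$, then $1\in A$ is a transfer.
\end{lem}

\begin{proof}
The sphere $S^\lambda$ is built from $S^0$ with one free cell in each dimension from
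$1$ to $d$. The class $1\in B_0$ on the top cell lifts to some
$u\in h_d(S^\lambda)$. Indeed, in case (2) the obstruction is $\tr1$, which restricts
to $2=0$. In case (1) the class is invariant, and the remaining obstruction lies in a
quotient of $A_1=0$. The restriction of $u$ is the fundamental class. By induction on
cells, multiplication by $u$ is an isomorphism
$h_*(Z_+)\to h_{*+d}(Z_+\sma S^\lambda)$ for every finite free complex $Z$.

If $a_\lambda^{n+1}=0$, then $a_\lambda\in h_0(S^\lambda)$ comes from
$h_0(S(n\lambda)_+\sma S^\lambda)$. Hence $a_\lambda=cu$ for some $c\in A$.
Restricting gives $\res c=0$, so $c=0$ and $a_\lambda=0$. Thus $1$ lifts to
$h_0(S(\lambda)_+)$. The group $h_0(C_+)$ maps onto this, in case (1) because
$B_{-1}=0$.
\end{proof}

In case (1), $A$ is evenly graded. So $h$ is complex orientable on spaces with trivial
action, and there is a formal group law over $A$.

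\begin{lem}\label{height}
In case \textup{(1)}, every prime of $A$ that contains $\tr B$ contains all the
coefficients of the $p$-series.
\end{lem}

\begin{proof}
We may take the prime $\fq$ to be minimal over $\tr B$, and localize $h$ at it. Write
$[p](x)=\sum_{i\geq1}c_ix^i$, and suppose that $c_j$ is the first coefficient outside
$\fq$. By minimality, $(c_1,\dots,c_{j-1})^N\subset\tr B$ for some $N\geq1$.

Let $x\in h^2(S(n\lambda)_+)$ be the pullback of the Euler class of the line bundle
defined by $\lambda$ on the lens space $S(n\lambda)/C$. It is nilpotent, it satisfies
$[p](x)=0$, and it is the product of $a_\lambda$ with an invertible Thom class. In
particular $(\tr B)x=0$. The relation $[p](x)=0$ expresses $x^j$ as a unit multiple of
$\sum_{i<j}c_ix^i$. So $x^m=0$ for $m=jN$, whatever the value of $n$.

Taking $n=m+1$, we see that $a_\lambda^m$ vanishes on $S(n\lambda)$. So
$a_\lambda^m=za_\lambda^{m+1}$ for some $z\in h^0(S^\lambda)$. The element
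$za_\lambda\in A_0$ restricts to zero, and so is zero. Hence $a_\lambda^m=0$. By
Lemma~\ref{euler}, $1\in\tr B\subset\fq$, which is absurd.
\end{proof}

\begin{proof}[Proof of the Regularity Theorem]
The conditions are sufficient by Proposition~\ref{tame}. Suppose that $\mR_\star$ is
regular, and let $H$ be minimal with $E(H)$ non-trivial. It is enough to show that
$E(H)_*$ has no wild point. For then $R\langle H\rangle$ splits off by
Propositions~\ref{tame} and~\ref{split}, the other factor is regular, and $R$ is tame
by induction. Proposition~\ref{tame}(b) then finishes the proof.

Let $\phi$ be a wild point of characteristic $p$, and let $C=Q/H$ be a subgroup of
order $p$ in $I(\phi)$. Restrict $\mR_\star$ to $Q$, and localize at the prime of
$\pi_0^QR$ determined by $\phi$. The resulting ring $\mA$ is regular, and $H$ is a
minimal subgroup on which it is non-zero. By Corollary~\ref{inj}(a), restriction from
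$Q$ to $H$ is injective, and $\mA(Q/L)=0$ unless $L$ contains $H$.

Let $h_*(X)$ be the localization of $\pi_*^Q(R\sma X)$ at the same prime. Regard it as
a theory on $C$-spectra by inflation. Its ring $B$ is a localization of $E(H)_*$ to
which $\phi$ extends. By Corollary~\ref{inj}(b), we are in case (1) or case (2). Since
$C$ fixes $\phi$, we have $\phi(\res\tr b)=p\,\phi(b)=0$ for all $b\in B$. In
particular, $1$ is not a transfer.

In case (1), Lemma~\ref{height} shows that $\phi$ has infinite height. In case (2)
this holds by definition. That proves (b).

For (a), let $\rho$ be the regular representation of $G$, and let $V=\rho-\rho^Q$. The
degree of the $Q$-equivariant class $a_V$ lies in $RO(G)$. Its restriction to $H$ is
zero, because $V^H\neq0$. So $a_V=0$ in $h_0(S^V)$. The cells of $S^V/S^{V^H}$ have
isotropy groups that do not contain $H$, so $h_0(S^{V^H})\iso h_0(S^V)$ and
$a_{V^H}=0$. The group $C$ acts freely on $S(V^H)$, which therefore maps
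equivariantly to $S(n\lambda)$ for large $n$. Hence $a_\lambda^n=0$, and
Lemma~\ref{euler} shows that $1$ is a transfer. This contradiction completes the
proof.
\end{proof}

\appendix

\section{The non-equivariant K\"unneth isomorphism}

It is often said that only the Morava $K$-theories satisfy the K\"unneth isomorphism.
The result in \cite[1.8]{HS} assumes that the coefficients form a field. Here we prove
part (c) of the K\"unneth Isomorphism Theorem, which allows any graded commutative
Noetherian ring $E_*$.

We use three results of \cite{HS}. A non-trivial ring spectrum $E$ has $K\sma E$
non-trivial for some Morava $K$-theory $K$. For every $X$, $K\sma X$ is a wedge of
suspensions of $K$. Any retract of such a wedge is again such a wedge.

Suppose that $E$ satisfies the K\"unneth isomorphism. If $e$ and $e'$ are orthogonal
idempotents of $E_0$, then the summand $eEe'$ has trivial homotopy groups. So $E$ is a
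finite product of ring spectra without non-trivial idempotents, and we may assume that
it is one of them. Choose $K$ with $K\sma E$ non-trivial.

\begin{lem}\label{null}
If $f$ is a map of finite spectra with $K_*f=0$, then $E^*f=0$.
\end{lem}

\begin{proof}
For $g\colon X\to S^0$ with $X$ finite, let $J(g)\subset E_*$ be the image of $E_*g$.
Since $X$ is $E$-projective, $J(g)=0$ exactly when $E\sma g$ is null. The K\"unneth
isomorphism gives $J(g^{\sma n})=J(g)^n$. The quotient $E_*/J(g)^n$ embeds in the
homology of the cofiber of $g^{\sma n}$, which is projective. So $J(g)^n$ is the
annihilator of its annihilator. The annihilators form an ascending chain, so the
powers of $J(g)$ stabilize. A finitely generated idempotent ideal of $\bar E$ is
generated by an idempotent. Hence $J(g)$ is nilpotent or is the unit ideal. If it is
nilpotent, then some $K\sma E\sma g^{\sma n}$ is null, and the K\"unneth isomorphism
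for $K$ gives $K_*g=0$.

Now let $K_*g=0$, and let $g'\colon X'\to S^0$ be the fiber of $Dg\colon S^0\to DX$.
Then $K_*g'\neq0$, so $J(g')=E_*$. Thus $E_*(Dg)$ kills $1$, which says that
$X\to S^0\to E$ is null. Apply this to the adjoint $X_1\sma DX_2\to S^0$ of
$f\colon X_1\to X_2$.
\end{proof}

Write the fiber $F$ of the unit $S^0\to K$ as a telescope of finite spectra $F_i$.
Each $F_i\to S^0$ is zero in $K$-homology, so each $F_i\to S^0\to E$ is null. The
$K^*F_i$ are finite dimensional, so for each $i$ there is $j$ such that $K^*F_j$ and
$K^*F_l$ have the same image in $K^*F_i$ for all $l\geq j$. Equivalently, the
composite
\[
\operatorname{fiber}(F_i\to F_l)\longrightarrow F_i\longrightarrow F_j
\]
is zero in $K$-cohomology. By Lemma~\ref{null} it is zero in $E$-cohomology. So the
tower $E^*F_i$ is Mittag-Leffler, and $F\to S^0\to E$ is null. The unit of $E$
therefore extends over $K$. This makes $E$ a retract of $K\sma E$, and hence a wedge
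of suspensions of $K$.

Conversely, let the ring spectrum $E$ be a wedge of suspensions of $K$. Then
$K_*f=0$ implies $E_*f=0$. We show by induction on cells that $E_*X$ is finitely
generated and projective for finite $X$. Let $X$ be the cofiber of
$f\colon S^m\to X'$. If $K_*f=0$, then $E_*X$ is an extension of a free module by
$E_*X'$. Otherwise $K_*(Df)$ is onto, and so $E_*(Df)$ is onto. Then $f$ has a left
inverse in the category of $E$-maps, and $E_*X$ is a summand of $E_*X'$. By
Proposition~\ref{proj}, $E$ satisfies the K\"unneth isomorphism, and so does any
finite product of such ring spectra.

\end{document}
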